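# Critical SIR Threshold: An Exact Description of the Local Delay Phase Transition in General Cellular Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Poisson model of a cellular network, the mean time needed to deliver a packet is infinite once the signal-to-interference ratio (SIR) threshold reaches $\alpha/2-1$, where $\alpha$ is the path loss exponent. We determine whether and where this phase transition occurs when the base stations are not Poisson. The results cover determinantal, repulsive Gibbs, Matérn cluster and Matérn hard-core networks. In all of them the critical threshold solves one equation, which involves only the cumulant generating function of the number of points per unit area and the decay rate of the void probability.

For determinantal networks the equation is explicit, and a transition exists if and only if a Szegő integral converges. The Ginibre network has no transition. It is also able to tolerate noise, with a sharp boundary at $\alpha=4$. As an application, we find the lower tail exponents of the SIR meta distribution and of the SIR without fading.

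## I. Introduction

### A. Motivation

A user who fails to decode a packet tries again in the next slot. The fading changes between slots, but the base stations (BSs) stay in place, so a badly located user fails repeatedly. The number of slots until the first success is the *local delay*. Its mean can be infinite although every user is eventually served [1], [2]. In the downlink of a Poisson network, this happens exactly when the SIR threshold satisfies $\theta\ge\alpha/2-1$, which is $0$ dB for $\alpha=4$ [3].

Real deployments are better fitted by Gibbs or determinantal processes than by the Poisson point process (PPP) [4]–[6]. It is therefore natural to ask whether the transition is an artifact of the Poisson model and, if not, where it lies. Simulation is of little help, since the divergence is caused by exponentially rare configurations.

### B. Related Work

Earlier work falls into two groups. The first gives exact results for Poisson networks. The transition was discovered by Baccelli and Błaszczyszyn [1], and the cellular threshold is due to Haenggi [3]. Power control is treated in [7], and noise makes the mean delay infinite at every threshold [8]. The lower tail of the SIR without fading is found in [9].

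The second group treats non-Poisson networks. The coverage probability of Ginibre and determinantal networks is computed in [5], [6], [10], and large deviations of the Ginibre interference in [11]. For general processes, the SIR distribution is approximated by shifting the Poisson curve by the asymptotic deployment gain $G_0$ [12], [13]. Kalamkar and Haenggi [14] use the same shift for the meta distribution. Applied to the mean local delay, the shift predicts a transition at $G_0(\alpha/2-1)$. To our knowledge, the true threshold has not been determined for any of the non-Poisson models considered here.

Our proofs adapt classical tools: Szegő-type limits for determinantal processes [15], [16], the thermodynamic limit [17], and exponential tilting [18]. The Szegő condition in Corollary 1 is the analogue of the criterion of Lyons and Steif [19] for stochastic domination of lattice determinantal processes.

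### C. Contributions

The delay diverges because of users at the center of a large empty disk surrounded by an excess of BSs. We compute the exponential cost of this event and obtain the following results.

- We find the critical threshold for a general class of stationary BS processes.
- We show that every determinantal network has a larger threshold than the PPP, and we characterize those with no transition.
- We determine exactly when the Ginibre network with noise has a finite mean delay.
- We show that, without fading, the asymptotic deployment gain exists in $(0,\infty]$, and we compute it.

Section II gives the model and Section III the main results. Sections IV and V contain applications and numerical examples, and Section VI concludes. The longer proofs are in the appendices.

## II. System Model and Critical Threshold

### A. System Model

The BSs form a stationary simple point process $\Phi\subset\mathbb R^2$ of intensity $\lambda\in(0,\infty)$ and transmit at unit power. The user at the origin $o$ is served by the nearest BS $x_0$, at distance $R=|x_0|$. The path loss is $|x|^{-\alpha}$ with $\alpha>2$, and the noise power is $W\ge0$. The fading is Rayleigh with unit mean and is independent across links and slots.

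Given $\Phi$, the signal-to-interference-plus-noise ratio exceeds $\theta$ with probability

$$P_s(\theta)=e^{-\theta WR^\alpha}\prod_{x\in\Phi\setminus\{x_0\}}\frac1{1+\theta(R/|x|)^\alpha}.\tag{1}$$

We write $b(o,r)$ for the open disk of radius $r$ and $Q_L=[0,L)^2$.

### B. Critical Threshold

Given $\Phi$, the local delay is geometric with mean $1/P_s(\theta)$.

**Definition 1 (Critical threshold).** The mean local delay is $D(\theta)=\mathbb E[1/P_s(\theta)]$. For $W=0$, the critical threshold is $\theta_c=\sup\{\theta:D(\theta)<\infty\}$.

It is convenient to study more general sums. A *profile* is a continuous, strictly increasing function $u:[0,\infty)\to[0,\infty)$ with $u(t)=O(t^\alpha)$ as $t\to0$. For a profile $u$, let

$$Y_u=\sum_{x\in\Phi\setminus\{x_0\}}u(R/|x|).$$

If $W=0$ and $u(t)=\log(1+\theta t^\alpha)$, then $1/P_s(\theta)=e^{Y_u}$. If $u(t)=t^\alpha$, then $1/Y_u$ is the SIR without fading.

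## III. Location of the Phase Transition

### A. A General Class of Base Station Models

**Definition 2 (Class $\mathcal C$).** The class $\mathcal C$ consists of the stationary processes of the following three types.

- **(D)** $\Phi$ is determinantal with a continuous Hermitian kernel $K$, and $0\le K\le I$ as an operator. For each $a\in\mathbb R^2$ there is a continuous real function $\eta_a$ with $K(x+a,y+a)=e^{i(\eta_a(x)-\eta_a(y))}K(x,y)$.
- **(F)** For some $\rho<\infty$, the restrictions of $\Phi$ to two sets at distance at least $\rho$ are independent. Moreover, $\mathbb E e^{s\Phi(Q_1)}<\infty$ for all $s$.
- **(G)** $\Phi$ is a Gibbs process with activity $z>0$ and a pair potential $V$ with values in $[0,\infty]$ that vanishes at distances $\rho$ or more.

Type (D) includes all continuous translation-invariant Hermitian kernels and the $\beta$-Ginibre processes. Type (F) includes the PPP, the Matérn cluster process (MCP) and the Matérn hard-core processes [20]. Type (G) includes the Strauss and Poisson hard-core processes fitted to data in [4].

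**Definition 3 (Pressure and void rate).** For $s\ge0$, let

$$p(s)=\lim_{L\to\infty}\frac{\log\mathbb E e^{s\Phi(Q_L)}}{L^2},\qquad \gamma=-\lim_{r\to\infty}\frac{\log\mathbb P(R\ge r)}{\pi r^2}.$$

For a profile $u$, let

$$\Lambda(u)=\int_1^\infty p\big(u(v^{-1/2})\big)\,dv-\gamma .$$

### B. Main Results

We begin with the functional that describes a surrounded hole. Put $w_u(x)=u(1/|x|)\mathbf 1\{|x|\ge1\}$ and

$$S_r=\sum_{x\in\Phi}w_u(x/r),\qquad H_u(r)=\mathbb E\big[e^{S_r};\,R\ge r\big].$$

**Lemma 1.** *Let $\Phi\in\mathcal C$. Then $\Phi(Q_1)$ has all exponential moments, and the limits in Definition 3 exist, with $p(s)<\infty$ and $\gamma\in(0,\infty]$. For every profile $u$,*

$$\lim_{r\to\infty}\frac{\log H_u(r)}{\pi r^2}=\Lambda(u).\tag{2}$$

*For type (D), in addition, $H_u(r)\ge e^{\pi r^2\Lambda(u)}$ for every $r>0$.*

*Proof.* See Appendices A, B and C for types (D), (F) and (G), respectively. ∎

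The function $p$ is convex with $p(0)=0$, and $p(s)\ge\lambda s$ by Jensen's inequality. Hence it is continuous and strictly increasing, and it is $O(s)$ on bounded intervals. Since $\alpha>2$, the integral in $\Lambda(u)$ is finite.

**Lemma 2.** *Let $\Phi\in\mathcal C$. Then $\mathbb E e^{Y_u}$ is finite if $\Lambda(u)<0$ and infinite if $\Lambda(u)>0$. For type (D), it is also infinite if $\Lambda(u)=0$.*

*Proof.* See Appendix D. ∎

We can now state the main result.

**Theorem 1.** *Let $\Phi\in\mathcal C$.*

1. *If $W=0$ and $\gamma<\infty$, then $\theta_c$ is the unique positive solution of*
$$\int_1^\infty p\big(\log(1+\theta v^{-\alpha/2})\big)\,dv=\gamma.\tag{3}$$
*The mean delay is finite for $\theta<\theta_c$ and infinite for $\theta>\theta_c$. For type (D), it is also infinite at $\theta=\theta_c$.*
2. *If $W=0$ and $\gamma=\infty$, then $D(\theta)<\infty$ for all $\theta$.*
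3. *If $W>0$ and $\gamma<\infty$, then $D(\theta)=\infty$ for all $\theta>0$.*

*Proof.* The left side of (3) increases continuously and strictly from $0$ to $\infty$. Parts 1 and 2 therefore follow from Lemma 2 with $u(t)=\log(1+\theta t^\alpha)$. For part 3, equation (1) gives

$$D(\theta)\ge e^{\theta Wr^\alpha}\,\mathbb P(R\ge r)=\exp\big(\theta Wr^\alpha-O(r^2)\big),$$

which tends to infinity with $r$. ∎

For the PPP, $p(s)=\lambda(e^s-1)$ and $\gamma=\lambda$, so (3) gives the known value $\theta_c=\alpha/2-1$. The function $\Lambda$ also governs the tail of $Y_u$.

**Theorem 2.** *Let $\Phi\in\mathcal C$ and let $u$ be a profile. If $\gamma<\infty$, let $s_u$ be the unique positive solution of $\Lambda(su)=0$. If $\gamma=\infty$, let $s_u=\infty$. Then*

$$\lim_{y\to\infty}\frac1y\log\mathbb P(Y_u>y)=-s_u .$$

*Proof.* See Appendix E. ∎

### C. Special Cases: Determinantal Networks

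Let $K^j(x,y)$ be the kernel of the $j$th power of $K$. Appendix A shows that there is a random variable $T\in(0,1]$ with $\mathbb E T^j=K^{j+1}(o,o)/\lambda$, and that

$$p(s)=\lambda\,\mathbb E\frac{\log(1+T(e^s-1))}{T},\qquad \gamma=-\lambda\,\mathbb E\frac{\log(1-T)}{T}.\tag{4}$$

For a translation-invariant kernel with Fourier transform $\varphi$, we have $T=\varphi(\xi)$, where $\xi$ has density $\varphi/\lambda$. For the $\beta$-Ginibre process, $K$ is $\beta$ times a projection, so $T=\beta$. Define

$$\Psi(y)=\int_1^\infty\log(1+yv^{-\alpha/2})\,dv .$$

**Corollary 1.** *Let $\Phi$ be of type (D) and $W=0$. Then*

$$D(\theta)<\infty\iff\mathbb E\frac{\Psi(\theta T)+\log(1-T)}{T}<0.\tag{5}$$

*In particular:*

1. *$\theta_c>\alpha/2-1$.*
2. *$\theta_c<\infty$ if and only if $\mathbb E\log(1-T)>-\infty$. For a translation-invariant kernel this is the Szegő condition $\int\log(1-\varphi)>-\infty$.*
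3. *For the $\beta$-Ginibre process with $\beta<1$, the threshold solves $\Psi(\beta\theta_c)=-\log(1-\beta)$. For $\beta=1$ there is no transition.*

*Proof.* Insert (4) in Theorem 1 to get (5) and part 3. Part 1 follows from $T^{-1}\log(1+Ty)<y$, which holds for nonzero $y\ge-1$. Part 2 holds because $T^{-1}\log(1-T)$ is bounded near $T=0$. ∎

Part 3 of Theorem 1 leaves open whether a network with $\gamma=\infty$ tolerates noise. For the Ginibre process ($\beta=1$) we have a complete answer.

**Theorem 3.** *Consider the Ginibre network of intensity $\lambda$, with $W>0$ and $\theta>0$. Then $D(\theta)$ is finite if $\alpha<4$ and infinite if $\alpha>4$. If $\alpha=4$, it is finite if and only if*

$$\theta W\le\frac{(\pi\lambda)^2}{4}.$$

*Proof.* See Appendix F. ∎

### D. Special Cases: Cluster and Hard-Core Networks

The MCP has Poisson parents of intensity $\lambda_p$. Each parent has a Poisson number of daughters with mean $\bar c$, placed uniformly in a disk of radius $r_c$.

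**Corollary 2.** *Let $W=0$.*

1. *For the MCP, $\theta_c$ solves*
$$\int_1^\infty\big(e^{\bar c\,\theta v^{-\alpha/2}}-1\big)\,dv=1-e^{-\bar c}.$$
*It is smaller than $\alpha/2-1$ and depends on neither $\lambda_p$ nor $r_c$.*
2. *Every Matérn hard-core process and every process of type (G) has $0<\theta_c<\infty$.*

*Proof.* For the MCP, a bounded set $B$ and $s\in[-\infty,\infty)$, the generating functional of the parents gives

$$\log\mathbb E e^{s\Phi(B)}=\lambda_p\int\Big[\exp\Big(\bar c(e^s-1)\frac{|B\cap b(y,r_c)|}{\pi r_c^2}\Big)-1\Big]dy .$$

Hence $p(s)=\lambda_p(e^{\bar c(e^s-1)}-1)$ and $\gamma=\lambda_p(1-e^{-\bar c})$, and (3) becomes the stated equation. The comparison with the PPP follows from $e^y-1>y$ and $1-e^{-\bar c}<\bar c$.

A Matérn hard-core process is a subset of a PPP, so $\gamma<\infty$. For type (G), Appendix C gives $\gamma\le z$. ∎

## IV. Applications

Throughout this section, $\Phi\in\mathcal C$ and $W=0$.

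### A. Tail of the Meta Distribution

The meta distribution is the law of $P_s(\theta)$ [3]. Let $b(\theta)$ be the value of $s_u$ for $u(t)=\log(1+\theta t^\alpha)$. By Theorem 2,

$$\lim_{x\to0}\frac{\log\mathbb P(P_s(\theta)<x)}{\log x}=b(\theta).$$

By Lemma 2, $\mathbb E[P_s(\theta)^{-b}]$ is finite for $b<b(\theta)$ and infinite for $b>b(\theta)$. In the noiseless Ginibre network, all moments of the local delay are therefore finite.

### B. Deployment Gain Without Fading

The asymptotic deployment gain is the limiting ratio of the thresholds at which a network and the PPP have the same small outage probability [12]. The existence result in [12] assumes that the fading distribution decays polynomially at zero, which excludes the case of no fading. Let $s_0$ be the value of $s_u$ for $u(t)=t^\alpha$.

**Corollary 3.** *Without fading, $\theta\log\mathbb P(\mathrm{SIR}<\theta)\to-s_0$ as $\theta\to0$. With Rayleigh fading and fixed $x\in(0,1)$,*

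$$\theta\log\mathbb P(P_s(\theta)<x)\to-s_0\log(1/x),\qquad\theta\to0 .$$

*In both cases, and for every $x$, the ratio of thresholds converges to the same gain $s_0/s_0^{\rm PPP}\in(0,\infty]$.*

*Proof.* Let $Y=Y_u$ with $u(t)=t^\alpha$. The first claim is Theorem 2. Each term of $Y$ is at most $1$, so concavity of the logarithm gives

$$Y\log(1+\theta)\le-\log P_s(\theta)\le\theta Y .$$

This yields the second claim. If $s_0<\infty$, the thresholds with outage probability $\varepsilon\to0$ are asymptotic to $s_0/\log(1/\varepsilon)$ and $s_0\log(1/x)/\log(1/\varepsilon)$, respectively. If $s_0=\infty$, they are of larger order than $1/\log(1/\varepsilon)$. ∎

The comparison used in Corollary 1 shows that this gain exceeds $1$ for type (D). It is infinite exactly when $\gamma=\infty$.

## V. Numerical Examples

For $\alpha=4$, we have $\Psi(y)=2\sqrt y\arctan\sqrt y-\log(1+y)$. Table I lists rounded solutions of the equations above. The last column is the shift prediction, using the empirical rule $G_0\approx1+\beta/2$ of [21].

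**Table I.** Critical thresholds on a linear scale, for $\alpha=4$ and $W=0$.

| BS process | $\theta_c$ | Shift prediction |
|---|---|---|
| MCP, $\bar c=10$ | 0.085 | |
| PPP | 1 | 1 |
| $0.5$-Ginibre | 1.54 | 1.25 |
| $0.75$-Ginibre | 2.25 | 1.38 |
| $0.9$-Ginibre | 3.45 | 1.45 |
| $0.99$-Ginibre | 7.7 | 1.50 |
| Ginibre | $\infty$ | 1.50 |

The shift prediction fails by an unbounded factor as $\beta\to1$. Equation (3) explains why: the threshold depends only on large deviations of point counts in large regions.

## VI. Conclusions

The local delay phase transition is not specific to the Poisson model. Within the class $\mathcal C$, it occurs exactly when the void probability decays no faster than exponentially in the area, and equation (3) gives its location. Determinantal repulsion raises the threshold, and Matérn clustering lowers it. The Ginibre network has no transition in the absence of noise and tolerates any noise level for $\alpha<4$.

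We have not determined whether $D(\theta_c)$ is finite for types (F) and (G). The effect of noise when $\gamma=\infty$ is settled here only for the Ginibre process.

## Appendix A: Proof of Lemma 1 for Type (D)

Since the kernel is continuous, there are vectors $k_x\in L^2(\mathbb R^2)$ with $(K^{1/2}f)(x)=\langle f,k_x\rangle$ and $\|k_x\|^2=K(x,x)=\lambda$. The operator $K$ commutes with the unitary maps $f\mapsto e^{-i\eta_a}f(\cdot+a)$, which send $k_{x+a}$ to $k_x$ up to a phase. So the spectral measure of $K$ at the unit vector $k_x/\sqrt\lambda$ does not depend on $x$. Let $T$ have this law. Then $T>0$ a.s., because $k_x$ is orthogonal to the null space of $K$.

For real $g\in L^1\cap L^\infty$, put

$$A(g)=K^{1/2}gK^{1/2}=\int g(x)\,k_x\otimes k_x\,dx .$$

This operator has trace norm at most $\lambda\|g\|_1$, and for bounded measurable $h$,

$$\operatorname{tr}[h(K)A(g)]=\lambda\,\mathbb E[h(T)]\int g.\tag{6}$$

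Now let $g\ge-1$ be nonnegative outside a compact set. The generating functional is

$$\mathbb E\prod_{x\in\Phi}(1+g(x))=\det(I+A(g)).$$

This is standard for compactly supported $g$ [15], and it extends by monotone convergence and trace-norm continuity. Write $g_r=g(\cdot/r)$ and

$$J(g)=\lambda\int\mathbb E\frac{\log(1+Tg(x))}{T}\,dx .$$

We claim that

$$\log\det(I+A(g))\ge J(g),\tag{7}$$

$$\limsup_{r\to\infty}r^{-2}\log\det(I+A(g_r))\le J(g).\tag{8}$$

The determinant and $J$ are increasing in $g$ and continuous along $\max(g,-1+\varepsilon)\downarrow g$. It therefore suffices to prove (7) and (8) when $g\ge-1+\varepsilon$.

*Proof of (7).* We deform $0$ into $g$ in two stages. First let $f_s=\max(\min(g,0),-s)$ for $0\le s\le1-\varepsilon$. Since $A(f_s)\ge-sK$, we have $(I+A(f_s))^{-1}\le(I-sK)^{-1}$. By (6), for almost every $s$,

$$\frac{d}{ds}\log\det(I+A(f_s))=-\operatorname{tr}\big[(I+A(f_s))^{-1}A(\mathbf 1_{g<-s})\big]\ge-\lambda\,|\{g<-s\}|\;\mathbb E\frac1{1-sT}.$$

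Next let $f_s=\min(g,s)$ for $s\ge0$. Now $A(f_s)\le sK$, so in the same way

$$\frac{d}{ds}\log\det(I+A(f_s))\ge\lambda\,|\{g>s\}|\;\mathbb E\frac1{1+sT}.$$

Integrating over both stages gives (7).

*Proof of (8).* Let $\|\cdot\|_{\rm HS}$ be the Hilbert–Schmidt norm. Since $\int|K(y,o)|^2dy\le\lambda$, we have $\|g_rK\|_{\rm HS}=O(r)$. By dominated convergence,

$$\|g_rK-Kg_r\|_{\rm HS}^2=r^2\int|K(y,o)|^2\,\|g(\cdot+y/r)-g\|_2^2\,dy=o(r^2).$$

For $j\ge2$, finitely many exchanges of adjacent factors turn $(g_rK)^{j-1}$ into $K^{j-1}g_r^{j-1}$. These two operators thus differ by $o(r)$ in Hilbert–Schmidt norm, and

$$\operatorname{tr}A(g_r)^j=\operatorname{tr}(g_rK)^j=\operatorname{tr}\big[(g_rK)(K^{j-1}g_r^{j-1})\big]+o(r^2)=r^2\lambda\,\mathbb E[T^{j-1}]\int g^j+o(r^2).$$

For $j=1$ the same formula follows from (6). The spectrum of $A(g_r)$ lies in $[-1+\varepsilon,\|g\|_\infty]$, and its trace norm is $O(r^2)$. Approximating $t^{-1}\log(1+t)$ uniformly by polynomials on this interval gives (8).

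Since $J(g_r)=r^2J(g)$, inequalities (7) and (8) show that $r^{-2}\log\det(I+A(g_r))\to J(g)$. The choices $g=(e^s-1)\mathbf 1_{Q_1}$ and $g=-\mathbf 1_{b(o,1)}$ give the exponential moments and (4). In particular, $\gamma\ge\lambda>0$. Finally, take $g=-1$ on $b(o,1)$ and $g=e^{w_u}-1$ elsewhere. Then $\det(I+A(g_r))=H_u(r)$ and $J(g)=\pi\Lambda(u)$. This gives (2), and (7) gives the last assertion of the lemma. ∎

## Appendix B: Proof of Lemma 1 for Type (F)

*Pressure.* For $w\ge0$, write $F_r(w)=\log\mathbb E\exp\sum_{x\in\Phi}w(x/r)$. We consider $w=s\mathbf 1_{Q_1}$ and $w=w_u\mathbf 1\{|x|\ge c\}$ with $c\ge1$. Set

$$q=\frac{L^2}{(L+\rho)^2},\qquad p_L(s)=\frac{\log\mathbb E e^{s\Phi(Q_L)}}{(L+\rho)^2}.$$

Let $G$ be the union of the translates of $Q_L$ by $(L+\rho)\mathbb Z^2$. The counts in these squares are independent.

For a lower bound on $F_r(w)$, discard the points outside $G$ and replace the weight by its infimum on each square. For an upper bound, note that $q^{-1}\mathbf 1_{G+a}$ averages to $1$ over the shifts $a$ in a period. Apply Jensen's inequality to this average, and replace the weight by its supremum on each square. Both bounds are Riemann sums, so

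$$\int p_L(w)\le\liminf_{r\to\infty}\frac{F_r(w)}{r^2}\le\limsup_{r\to\infty}\frac{F_r(w)}{r^2}\le\int p_L(w/q).\tag{9}$$

Let $p_-(s)$ and $p_+(s)$ be the lower and upper limits in (9) for $w=s\mathbf 1_{Q_1}$. Then $p_+(qs)\le p_L(s)\le p_-(s)$. The function $p_+$ is finite and convex, hence continuous on $(0,\infty)$. Letting $L\to\infty$ shows that $p_+=p_-=p$, and so $p(qs)\le p_L(s)\le p(s)$. Returning to (9) and letting $L\to\infty$, we obtain

$$r^{-2}F_r(w)\to\int p(w).\tag{10}$$

*Void rate.* The set function $a(B)=-\log\mathbb P(\Phi(B)=0)$ is increasing, and it is additive over sets that are $\rho$ apart. Let $\gamma=\limsup_r a(b(o,r))/(\pi r^2)$. Packing a large disk with separated unit squares gives $\gamma\ge a(Q_1)/(1+\rho)^2>0$.

Fix $0<\gamma'<\gamma$. The radii with $a(b(o,r))\ge\gamma'\pi r^2$ form an unbounded set. For any $\varepsilon>0$, some square can be filled to a fraction $1-\varepsilon$ by disks with such radii that are $\rho$ apart from each other and from its boundary. To see this, take radii $r_1\gg\dots\gg r_m\gg\rho$, and at step $i$ place disks of radius $r_i$ on a square grid in the uncovered part. Each step covers at least half of what remains.

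Tiling a large disk with copies of this square gives $\liminf_r a(b(o,r))/(\pi r^2)\ge(1-\varepsilon)\gamma'$. Hence the limit exists.

*The limit (2).* For $c>1$ and large $r$, independence gives

$$\mathbb P(R\ge r)\,e^{F_r(w_u\mathbf 1\{|x|\ge c\})}\le H_u(r)\le\mathbb P(R\ge r-\rho)\,e^{F_r(w_u)}.$$

Apply (10), let $c\downarrow1$, and substitute $v=|x|^2$. ∎

## Appendix C: Proof of Lemma 1 for Type (G)

For a bounded, compactly supported $\zeta\ge0$, define the partition function

$$Z(\zeta)=\sum_{n\ge0}\frac1{n!}\int\prod_{i\le n}\zeta(x_i)\;e^{-\sum_{i<j}V(x_i-x_j)}\,dx_1\cdots dx_n .$$

Since $V\ge0$,

$$Z(\zeta)\le Z(\zeta+\zeta')\le Z(\zeta)Z(\zeta')\le Z(\zeta)\,e^{\int\zeta'}.$$

So $\log Z$ is $1$-Lipschitz in $L^1$. It is also additive over supports that are $\rho$ apart.

Let $\zeta$ be Riemann integrable, and restrict $\zeta(\cdot/r)$ to the set $G$ of Appendix B. The two properties of $\log Z$ give, as $r\to\infty$,

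$$\Big|\frac{\log Z(\zeta(\cdot/r))}{r^2}-\int\frac{\log Z(\zeta(x)\mathbf 1_{Q_L})}{(L+\rho)^2}\,dx\Big|\le(1-q)\int\zeta+o(1).$$

Taking $\zeta=c\mathbf 1_{Q_1}$ and $L\to\infty$ shows that $\Pi(c)=\lim_L L^{-2}\log Z(c\mathbf 1_{Q_L})$ exists. For $c>0$ it satisfies

$$0<\frac{\log(1+c)}{(1+\rho)^2}\le\Pi(c)\le c .$$

For general $\zeta$ it follows that $r^{-2}\log Z(\zeta(\cdot/r))\to\int\Pi(\zeta)$.

Let $B$ be bounded, and let $w:B\to[-\infty,\infty)$ be bounded above. By the definition of a Gibbs process,

$$\mathbb E\Big[\exp\sum_{x\in\Phi\cap rB}w(x/r)\;\Big|\;\Phi\setminus rB\Big]=\frac{Z(ze^{w(\cdot/r)}\chi)}{Z(z\chi)}.\tag{11}$$

Here $0\le\chi\le\mathbf 1_{rB}$ accounts for the interaction with the outside, and $\chi=1$ at the points of $rB$ farther than $\rho$ from its boundary. If $w\ge0$, the ratio is at most $\exp(zr^2\int_B(e^w-1))$. This gives the exponential moments.

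If $B$ is a disk or a square, replacing $\chi$ by $\mathbf 1_{rB}$ changes the logarithm of (11) by $O(r)$, uniformly in the outside configuration. Hence, whenever $e^w$ is Riemann integrable,

$$r^{-2}\log\mathbb E\exp\sum_{x\in\Phi\cap rB}w(x/r)\to\int_B\big(\Pi(ze^w)-\Pi(z)\big).$$

In particular, $p(s)=\Pi(ze^s)-\Pi(z)$ and $\gamma=\Pi(z)\in(0,z]$.

To obtain (2), take $B=b(o,M)$, with $w=-\infty$ on $b(o,1)$ and $w=w_u$ elsewhere. By (11), applied to increasing annuli, the points outside $rB$ multiply the expectation by a factor between $1$ and $\exp(zr^2\int_{|x|\ge M}(e^{w_u}-1))$. Let $r\to\infty$ and then $M\to\infty$. ∎

## Appendix D: Proof of Lemma 2

Suppose $\Lambda(u)<0$, and put $u_\varepsilon(t)=u((1+\varepsilon)t)$. By dominated convergence, $\Lambda(u_\varepsilon)<0$ for some $\varepsilon>0$. Let $r_j=(1+\varepsilon)^j$. On the event $r_j\le R<r_{j+1}$ we have $Y_u\le\sum_{x\in\Phi}u_\varepsilon(r_j/|x|)$. Therefore

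$$\mathbb E[e^{Y_u};R\ge1]\le\sum_{j\ge0}H_{u_\varepsilon}(r_j).\tag{12}$$

Consider any sum $\sum_{x\in\Phi}w(x)$ with $w\ge0$ bounded and $O(|x|^{-\alpha})$. It is at most $\sum_i a_iN_i$, where the $N_i$ are the counts in the unit squares of a grid and $a=\sum_ia_i<\infty$. By convexity and stationarity,

$$\mathbb E e^{\sum_i a_iN_i}\le\mathbb E e^{a\Phi(Q_1)}<\infty.$$

So each term in (12) is finite, and the series converges by (2). On the event $R<1$ we have $Y_u\le\sum_xu(\min\{1,1/|x|\})$, and the same bound applies. Hence $\mathbb E e^{Y_u}<\infty$.

Conversely, monotonicity of $u$ gives

$$Y_u\ge S_r-u(1)\quad\text{on }\{R\ge r\}.\tag{13}$$

Thus $H_u(r)\le e^{u(1)}\,\mathbb E[e^{Y_u};R\ge r]$. If $\mathbb E e^{Y_u}<\infty$, the right side tends to $0$ as $r\to\infty$. By Lemma 1, this is impossible if $\Lambda(u)>0$. For type (D) it is also impossible if $\Lambda(u)=0$, since then $H_u(r)\ge1$. ∎

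## Appendix E: Proof of Theorem 2

For $s<s_u$, Lemma 2 gives $\mathbb E e^{sY_u}<\infty$. Markov's inequality then yields the upper bound, which completes the proof if $\gamma=\infty$.

Let $\gamma<\infty$, and put $m(s)=\Lambda(su)$. The convex function $p$ has at most countably many points of nondifferentiability, and $v\mapsto su(v^{-1/2})$ is injective. By dominated convergence, $m$ is differentiable on $(0,\infty)$. Also $\mu=m'(s_u)>0$.

Let $\mathbb P_r$ have density proportional to $e^{s_uS_r}\mathbf 1\{R\ge r\}$ with respect to $\mathbb P$. By (2), for $|t|<s_u$,

$$\frac{\log\mathbb E_re^{tS_r}}{\pi r^2}\to m(s_u+t).$$

The limit vanishes at $t=0$ and has derivative $\mu$ there. Chernoff's bound therefore shows that $S_r/(\pi r^2)\to\mu$ in $\mathbb P_r$-probability.

Fix $0<\varepsilon<\mu$. Undoing the change of measure and using $H_{s_uu}(r)=e^{o(r^2)}$, we get

$$\mathbb P\big(R\ge r,\;S_r\ge(\mu-\varepsilon)\pi r^2\big)\ge\exp\big(-s_u(\mu+\varepsilon)\pi r^2+o(r^2)\big).$$

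Choose $r$ with $(\mu-\varepsilon)\pi r^2=y+u(1)+1$. By (13), the event on the left implies $Y_u>y$. Hence

$$\liminf_{y\to\infty}\frac1y\log\mathbb P(Y_u>y)\ge-s_u\,\frac{\mu+\varepsilon}{\mu-\varepsilon}.$$

Let $\varepsilon\to0$. ∎

## Appendix F: Proof of Theorem 3

By Kostlan's theorem [22, Sec. 4.7], the set $\{\pi\lambda|x|^2:x\in\Phi\}$ has the law of $\{\Gamma_k:k\ge1\}$, where the $\Gamma_k$ are independent gamma variables with shape $k$ and unit scale. Put $U=\pi\lambda R^2=\min_k\Gamma_k$ and $\omega=\theta W(\pi\lambda)^{-\alpha/2}$. Then

$$1/P_s(\theta)=\exp(\omega U^{\alpha/2}+Y_u),\qquad u(t)=\log(1+\theta t^\alpha).$$

*Void probability.* We need the following estimates for integers $n\to\infty$:

$$-\frac{n^2}4-O(n\log n)\le\log\mathbb P(U\ge n)\le-\frac{n^2}4-\frac n4\log n+O(n).\tag{14}$$

A sharper expansion is due to Forrester [23]. We include a short proof of (14).

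If $N$ is Poisson with mean $n$, then $\mathbb P(U\ge n)=\prod_{j\ge0}\mathbb P(N\le j)$. Let $h(t)=1-t+t\log t$. By Stirling's formula, $\mathbb P(N=j)$ is within constant factors of $(j+1)^{-1/2}e^{-nh(j/n)}$. Since $h$ is monotone on $[0,1]$ with integral $1/4$,

$$\sum_{j=0}^nnh(j/n)=\frac{n^2}4+O(n).$$

For the upper bound, use $\mathbb P(N\le j)\le2\,\mathbb P(N=j)$ for $j\le n/2$, and Chernoff's bound $\mathbb P(N\le j)\le e^{-nh(j/n)}$ for $n/2<j\le n$. The factors $(j+1)^{-1/2}$ contribute $-\frac n4\log n+O(n)$ to the logarithm.

For the lower bound, use $\mathbb P(N\le j)\ge\mathbb P(N=\min(j,n))$ for $j\le3n$, and $\mathbb P(N>j)\le(e/3)^j$ for $j>3n$.

*Divergence.* We have $D(\theta)\ge e^{\omega n^{\alpha/2}}\,\mathbb P(U\ge n)$. By (14), this tends to infinity if $\alpha>4$, or if $\alpha=4$ and $\omega>1/4$.

*Convergence.* On the event $n\le U<n+1$ with $n\ge1$,

$$e^{Y_u}\le\prod_k\Big(1+\theta\Big(\frac{n+1}{\Gamma_k}\Big)^{\alpha/2}\Big).$$

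Given $U\ge n$, the $\Gamma_k$ remain independent, each conditioned on $\Gamma_k\ge n$. This conditioning can only decrease $\mathbb E\Gamma_k^{-\alpha/2}$, which is $O(k^{-\alpha/2})$ for $k>\alpha$. So, for a constant $C$ depending only on $\alpha$,

$$\mathbb E\Big[\Big(\frac{n+1}{\Gamma_k}\Big)^{\alpha/2}\;\Big|\;\Gamma_k\ge n\Big]\le C\min\{1,(n/k)^{\alpha/2}\}.$$

The sum of these bounds over $k$ is $O(n)$. Together with (14), this gives

$$\mathbb E\big[1/P_s(\theta);\,n\le U<n+1\big]\le\exp\Big(\omega(n+1)^{\alpha/2}-\frac{n^2}4-\frac n4\log n+O(n)\Big).$$

The right side is summable if $\alpha<4$, or if $\alpha=4$ and $\omega\le1/4$. The event $U<1$ contributes at most $e^\omega\,\mathbb E e^{Y_u}$, which is finite by Corollary 1. For $\alpha=4$, the condition $\omega\le1/4$ is the stated inequality. ∎
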